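\documentclass[12pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\mom}{\mathsf{m}}
\newcommand{\real}{\operatorname{Re}}
\newcommand{\Exp}{\operatorname{Exp}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Limits of Probability Measures from One Operator]{Limits of Probability Measures from a Single Dunkl Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Yao's criterion for a Law of Large Numbers in terms of the Taylor coefficients of logarithms of Bessel generating functions, in the regime where $N^c\theta_N$ converges for some $c<1$. In rescaled power sum coordinates, the $N$ Dunkl operators become one operator that depends polynomially on $N^{-1}$ and $N^{c-1}$. Each joint moment is therefore a value of a polynomial that does not depend on $N$, and the criterion follows by setting two of its variables to zero. We correct the criterion in a degenerate case. The same operator also gives a short proof of the later criterion of Yao and of Cuenca and Xu, which has no growth assumption.
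\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof of the main result of \cite{Yao21}, which reads the limiting moments of a sequence of probability measures off their Bessel generating functions. Moments are extracted from these functions by powers of Dunkl operators. Earlier proofs expand the powers in $N$ variables and determine which of the resulting terms are of leading order. We instead change variables so that the operators themselves converge. Their limit has exponentials as eigenfunctions, and the eigenvalues are the moments in the free moment--cumulant formula.

\subsection{Setup}

For $\theta\in\C$ and $x=(x_1,\ldots,x_N)$, let $s_{i,j}$ exchange $x_i$ and $x_j$, and put
\[
\D_i=\frac{\partial}{\partial x_i}+\theta\sum_{j\neq i}\frac{1-s_{i,j}}{x_i-x_j},\qquad
\mathcal{P}_k=\sum_{i=1}^N\D_i^k,\qquad p_k(x)=\sum_{i=1}^N x_i^k.
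\]
The $\D_i$ are the \emph{Dunkl operators} of \cite{Dun89}. When $\real\theta\geq0$, the multivariate Bessel function $B_a(x;\theta)$, $a\in\C^N$, is a symmetric eigenfunction of each $\mathcal{P}_k$; we recall it in Section~\ref{subsec:bgf}.

We call a Borel probability measure $\mu$ on $\C^N$ \emph{exponentially decaying} if $\E_{a\sim\mu}[e^{R|a|}]<\infty$ for some $R>0$, where $|a|$ is the Euclidean norm. Its \emph{Bessel generating function} is
\[
G_\theta(x;\mu)=\E_{a\sim\mu}[B_a(x;\theta)].
\]
Near the origin this function is symmetric and holomorphic, and $G_\theta(0;\mu)=1$. We always use the branch of $\ln G_\theta$ that vanishes at the origin.

\begin{definition}
For $N\geq1$, let $\mu_N$ be a probability measure on $\C^N$ and let $K_N$ be a nonzero complex number. We say that $\{\mu_N\}$ \emph{satisfies a Law of Large Numbers (LLN) at scale $K_N$} with moments $\{m_k\}_{k\geq1}$ if
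\[
\lim_{N\to\infty}\E_{a\sim\mu_N}\Bigg[\prod_{j=1}^s\frac{p_{k_j}(a)}{NK_N^{k_j}}\Bigg]=\prod_{j=1}^s m_{k_j}
\]
for all $s\geq 1$ and $k_1,\ldots,k_s\geq1$. A \emph{$c$-LLN} is an LLN at scale $N^{1-c}$.
\end{definition}

\subsection{Partitions}

The letters $\lambda$ and $\nu$ denote nonempty integer partitions. We write $|\nu|$ for the size of $\nu$, $\ell(\nu)$ for its number of parts, and $P(\nu)$ for the number of distinct orderings of its parts. The monomial symmetric polynomial $M_\nu(x)$ is zero when $\ell(\nu)>N$.

A set partition of $\{1,\ldots,k\}$ is \emph{noncrossing} if there are no $i<j<i'<j'$ with $i,i'$ in one block and $j,j'$ in another. Let $NC(k)$ be the set of these partitions. For a sequence $\kappa=(\kappa_1,\kappa_2,\ldots)$, put
\[
\mom_k(\kappa)=\sum_{\pi\in NC(k)}\prod_{B\in\pi}\kappa_{|B|}.
\]
Since $\mom_k(\kappa)-\kappa_k$ is a polynomial in $\kappa_1,\ldots,\kappa_{k-1}$, the map $\kappa\mapsto(\mom_k(\kappa))_{k\geq 1}$ is a bijection, and $\kappa_k$ is a polynomial in $\mom_1,\ldots,\mom_k$. An LLN has \emph{free cumulants} $\kappa$ if its moments are $\mom_k(\kappa)$.

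\subsection{Main result}

Fix a real number $c<1$. Let $\theta_N$ be complex numbers with $\real\theta_N\geq0$ such that
\[
\tau_N:=N^c\theta_N\longrightarrow\theta\in\C,
\]
and let $\mu_N$ be an exponentially decaying probability measure on $\C^N$. Define $c_\nu^N$ by the Taylor expansion
\[
\ln G_{\theta_N}(x;\mu_N)=N^{1-c}\sum_\nu c_\nu^NM_\nu(x),
\]
with $c_\nu^N=0$ for $\ell(\nu)>N$. For a family $\mathbf{c}=(c_\nu)_\nu$ and $k\geq1$, put
\begin{equation}\label{eq:b}
b_k(\mathbf{c})=\sum_{|\nu|=k}(-1)^{\ell(\nu)-1}\frac{|\nu|P(\nu)}{\ell(\nu)}\,c_\nu ,
\end{equation}
and abbreviate $\mathbf{c}^N=(c_\nu^N)_\nu$ and $b_k^N=b_k(\mathbf{c}^N)$. We begin with the case of convergent coefficients.

\begin{theorem}\label{thm:lln}
If $c_\nu^N\to c_\nu$ for every $\nu$, then $\{\mu_N\}$ satisfies a $c$-LLN with free cumulants $\kappa_k=\theta^{k-1}b_k(\mathbf{c})$.
\end{theorem}

This is a special case of the main theorem, in which the coefficients need not converge or be bounded.

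\begin{theorem}\label{thm:main}
Assume that $|c_\nu^N|\leq N^{o(1)}$ for each $\nu$.
\begin{enumerate}
\item[(a)] The sequence $\{\mu_N\}$ satisfies a $c$-LLN with free cumulants $\kappa$ if and only if
\begin{equation}\label{eq:criterion}
\lim_{N\to\infty}\tau_N^{k-1}b_k^N=\kappa_k\quad\text{for all }k\geq1.
\end{equation}
\item[(b)] If $\theta\neq0$, or if $\{b_k^N\}_{N\geq 1}$ is bounded for each $k$, then \eqref{eq:criterion} is equivalent to
\begin{equation}\label{eq:printed}
\lim_{N\to\infty}\theta^{k-1}b_k^N=\kappa_k\quad\text{for all }k\geq1.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:statement}
These are Theorems 1.6 and 1.8 of \cite{Yao21}, with two corrections.

First, the criterion is printed there as \eqref{eq:printed}, without the proviso in (b). In the one case that the proviso excludes, where $\theta=0$ and some $b_k^N$ is unbounded, the printed statement is false; see Example~\ref{ex:zero}. Part (a) gives the correct criterion in every case.

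Second, \cite{Yao21} introduces $c_\nu^N$ as a scaled derivative multiplied by $P(\nu)/|\nu|!$, and then treats it as the Taylor coefficient above, both in Remark 1.7 and in the proofs. The factor that produces this coefficient is $1/\prod_j\nu_j!$. Example~\ref{ex:norm} shows that the Taylor coefficient is the correct reading.
\end{remark}

\subsection{Related works}

The paper \cite{BCG22} characterizes the LLN through Bessel generating functions when $N\theta_N$ converges, and raises the corresponding question at fixed $\theta$. The proof of Theorem~\ref{thm:main} in \cite{Yao21} works in the monomial basis. It expands products of Dunkl operators into sequences of elementary operators, discards several classes of sequences by counting them, and sums the rest using binomial identities.

Yao \cite{Yao25} and Cuenca and Xu \cite{CX25} later passed to the power sum basis and obtained a criterion with no growth assumption. The first of these papers isolates the sequences of leading order and maps them to noncrossing partitions. The second analyzes products of Dunkl operators with distinct indices for one implication, and uses the constellation expansion of Chapuy and Do\l\k{e}ga for the other. These are the closest works to ours. The use of power sums in this problem, and the scaling of one factor of $N\theta_N$ per power sum, come from them. Xu \cite{Xu26} extends the approach of \cite{CX25} to the Central Limit Theorem.

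Our main tool is the Dunkl operator at infinity of Sergeev and Veselov \cite[Section 2]{SV15}, which they introduced to study Calogero--Moser systems. Lemma~\ref{lem:lift} is a rescaled form of their identity, and we include its short proof. The Nazarov--Sklyanin operators play a similar role for Jack measures and Jack generating functions in \cite{Mol15,Hua21}. The one-variable operator in Lemma~\ref{lem:constant} is the model for the $R$-transform from \cite{Voi86,Haa97}, and a deformation of it appears in \cite{BCG22}. The bijection in that lemma is classical \cite[Lecture 9]{NS06}.

What we add is the observation that, after rescaling, the Sergeev--Veselov operator is a polynomial deformation of this model. As a result, we never expand a product of Dunkl operators in $N$ variables or distinguish equal from distinct indices, and no terms have to be counted in order to be discarded. The factorization of joint moments is an eigenvalue equation, and both implications follow from one identity, Proposition~\ref{prop:poly}. The only outside results used in the proof are the existence of the Bessel function and an exponential bound for it.

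\subsection{Formal power series}

Let $z,y_1,y_2,\ldots$ be variables with $\deg z=1$ and $\deg y_k=k$. Let $\A$ be the ring of formal power series in them, and let $\A_0$ be the subring of series that do not involve $z$. The homogeneous components of $\A$ are finite dimensional. Every operator below is homogeneous, so it acts on series one degree at a time, and identities between operators can be checked on polynomials. We write $[1]f$ for the constant term of $f$. Define the linear operator $d$ on $\A$ by
\[
df=0,\qquad d(z^rf)=z^{r-1}f\qquad(f\in\A_0,\ r\geq1).
\]

\subsection{Paper organization}

Section~\ref{sec:operators} defines the operator and evaluates its limit. Section~\ref{sec:measures} applies it to Bessel generating functions and proves Theorems~\ref{thm:lln} and~\ref{thm:main}. The remaining sections are not needed for these proofs. Section~\ref{sec:examples} contains the examples cited in Remark~\ref{rem:statement}, and Section~\ref{sec:general} derives the criterion of \cite{Yao25,CX25}.

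\section{Limits of Operators}\label{sec:operators}

\subsection{One operator in place of \texorpdfstring{$N$}{N}}

Given parameters $\tau,u,v$, define $L:\A\to\A$ by
\begin{equation}\label{eq:L}
L=\tau d+\sum_{k\geq1}z^{k-1}\frac{\partial}{\partial y_k}+(v-\tau u)\frac{\partial}{\partial z}+\tau uv\sum_{k\geq1}k\,y_k\,d^{k+1},
\end{equation}
and define the linear map $T:\A\to\A_0$ by
\[
Tf=f,\qquad T(z^rf)=uv\,r\,y_rf\qquad(f\in\A_0,\ r\geq1).
\]
The operator $L$ lowers degree by one and $T$ preserves degree. In the basis of monomials, their matrix entries are polynomials in $\tau,u,v$.

\begin{lemma}\label{lem:lift}
Let $N\geq1$, $\theta\in\C$, and $K\in\C\setminus\{0\}$, and take
\begin{equation}\label{eq:parameters}
(\tau,u,v)=\left(\frac{N\theta}{K},\frac1N,\frac1K\right).
\end{equation}
Let $\varphi:\A_0\to\C[[x_1,\ldots,x_N]]$ be the substitution $y_k\mapsto Kp_k(x)/k$. Then
\[
\frac{1}{NK^k}\,\mathcal{P}_k\,\varphi(f)=\varphi(TL^kf)\qquad(f\in\A_0,\ k\geq1).
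\]
\end{lemma}

\begin{proof}
Extend $\varphi$ to a substitution $\varphi_i$ on $\A$ by $z\mapsto x_i$. Let $f\in\A_0$ and $r\geq0$. Since $\varphi(f)$ is symmetric and $\partial\varphi(y_k)/\partial x_i=Kx_i^{k-1}$,
\[
\D_i\big(x_i^r\varphi(f)\big)=rx_i^{r-1}\varphi(f)+K\sum_{k\geq1}x_i^{r+k-1}\varphi\Big(\frac{\partial f}{\partial y_k}\Big)+\theta\,\varphi(f)\sum_{j\neq i}\frac{x_i^r-x_j^r}{x_i-x_j}.
\]
The last sum vanishes for $r=0$. For $r\geq1$ it equals
\[
\sum_{k=0}^{r-1}x_i^{r-1-k}\sum_{j\neq i}x_j^k=(N-r)x_i^{r-1}+\frac1K\sum_{k=1}^{r-1}k\,\varphi(y_k)\,x_i^{r-1-k}.
\]
Dividing by $K$ and comparing with \eqref{eq:L} gives $K^{-1}\D_i\varphi_i=\varphi_iL$. Hence $K^{-k}\D_i^k\varphi(f)=\varphi_i(L^kf)$. Now average over $i$. We have $N^{-1}\sum_i\varphi_i=\varphi T$, because $N^{-1}\sum_ix_i^r$ equals $1$ for $r=0$ and $uv\,r\,\varphi(y_r)$ for $r\geq1$.
\end{proof}

\subsection{Constant term}

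In our application, $u$ and $v$ tend to zero. At $u=v=0$, only the first two terms of \eqref{eq:L} remain, and $T$ is evaluation at $z=0$.

\begin{lemma}\label{lem:constant}
Let $u=v=0$, and let $E=\exp\big(\sum_{r\geq1}b_ry_r\big)$ with $b_r\in\C$. Then, for $k\geq 1$,
\[
TL^kE=\mom_k(b_1,\tau b_2,\tau^2b_3,\ldots)\,E.
\]
\end{lemma}

\begin{proof}
Put $R(z)=\sum_{r\geq 1}b_rz^{r-1}$. For any series $g(z)$, we have $L(gE)=(\tau\,dg+Rg)E$. Thus $TL^kE$ is $E$ times the constant term of $(\tau d+R)^k1$.

Expand this power into words of $k$ steps, each step being $\tau d$ or multiplication by some $b_rz^{r-1}$. A word contributes exactly when $d$ is never applied to $z^0$ and the final exponent of $z$ is $0$. Given such a word, build a set partition of $\{1,\ldots,k\}$ by reading the steps in the order in which they are applied. If step $j$ is $b_rz^{r-1}$, open a block containing $j$ with $r-1$ vacant places. If it is $\tau d$, put $j$ in a vacant place. The exponent of $z$ is the number of vacant places, so one is available whenever it is needed and none is left at the end. Every set partition $\pi$ arises in this way from exactly one word, whose weight is $\prod_{B\in\pi}\tau^{|B|-1}b_{|B|}$.

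It remains to see that each word yields exactly one noncrossing partition. If $j$ is put in $B$ while a more recently opened block $B'$ has a vacancy, then $\min B<\min B'<j<\max B'$ is a crossing. If instead we always use the most recently opened block with a vacancy, then each block is completed before any older block receives another element, and there is no crossing.
\end{proof}

\section{Probability Measures}\label{sec:measures}

\subsection{Bessel generating functions}\label{subsec:bgf}

We use the following facts from \cite[Section 6]{Opd93} and \cite[Corollary 3.2]{dJ93}. If $\real\theta\geq0$, then for each $a\in\C^N$ there is a unique entire function $\Exp_a$ on $\C^N$ with $\Exp_a(0)=1$ and $\D_i\Exp_a=a_i\Exp_a$ for all $i$. It is jointly holomorphic in $(a,x)$, and
\begin{equation}\label{eq:bound}
|\Exp_a(x)|\leq\sqrt{N!}\,e^{|a||x|}.
\end{equation}
The Bessel function $B_a(x;\theta)$ is the average of $\Exp_a$ over all permutations of $x$. Since $\mathcal{P}_k$ commutes with permutations, $\mathcal{P}_kB_a=p_k(a)B_a$.

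The next lemma is \cite[Proposition 2.11]{BCG22} when $\theta>0$ and $\mu$ is supported on real vectors.

\begin{lemma}\label{lem:moments}
Let $\real\theta\geq0$, and let $\mu$ be exponentially decaying. Then $G_\theta(\cdot\,;\mu)$ is holomorphic near the origin, and for every $\lambda$,
\[
[1]\Big(\prod_j\mathcal{P}_{\lambda_j}\Big)G_\theta(\cdot\,;\mu)=\E_{a\sim\mu}\Big[\prod_jp_{\lambda_j}(a)\Big].
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bound}, on a ball $|x|\leq R$ the function $B_a(x;\theta)$ is bounded by the integrable function $\sqrt{N!}\,e^{R|a|}$. So $G_\theta$ is holomorphic inside the ball. By Cauchy's formula and Fubini's theorem, its Taylor coefficients are the expectations of those of $B_a$. The functional $[1]\prod_j\mathcal{P}_{\lambda_j}$ is a finite linear combination of Taylor coefficients, and its value on $B_a$ is $\prod_jp_{\lambda_j}(a)$.
\end{proof}

\subsection{Moments as polynomials}

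The weights in \eqref{eq:b} come from the classical change of basis from monomial symmetric polynomials to power sums.

\begin{lemma}\label{lem:monomial}
For each $\nu$ there is a polynomial $Q_\nu(q_1,q_2,\ldots)$, homogeneous of degree $|\nu|$ when $\deg q_k=k$, such that $M_\nu=Q_\nu(p_1,p_2,\ldots)$ for every $N$. Its linear part is $(-1)^{\ell(\nu)-1}\frac{P(\nu)}{\ell(\nu)}q_{|\nu|}$.
\end{lemma}

\begin{proof}
Take variables $t_1,t_2,\ldots$ and write $t_\nu=\prod_jt_{\nu_j}$. Then
\[
\ln\Big(1+\sum_{r\geq1}t_rw^r\Big)=\sum_{k\geq1}h_kw^k,\qquad\text{where}\quad h_k=\sum_{|\nu|=k}(-1)^{\ell(\nu)-1}\frac{P(\nu)}{\ell(\nu)}t_\nu.
\]
Therefore
\[
1+\sum_\nu t_\nu M_\nu(x)=\prod_{i=1}^N\Big(1+\sum_{r\geq1}t_rx_i^r\Big)=\exp\Big(\sum_{k\geq1}h_kp_k(x)\Big).
\]
Let $Q_\nu$ be the coefficient of $t_\nu$ in $\exp(\sum_kh_kq_k)$.
\end{proof}

For a partition $\lambda$, let $H_\lambda=(TL^{\lambda_1})\cdots(TL^{\lambda_{\ell(\lambda)}})$, an operator on $\A_0$ that lowers degree by $|\lambda|$. The substitution $\varphi$ preserves constant terms. Hence Lemmas~\ref{lem:lift} and~\ref{lem:moments} show that, at the parameters \eqref{eq:parameters},
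\begin{equation}\label{eq:exact}
\E_{a\sim\mu}\Bigg[\prod_j\frac{p_{\lambda_j}(a)}{NK^{\lambda_j}}\Bigg]=[1]H_\lambda e^F
\end{equation}
for any $F\in\A_0$ with $\varphi(F)=\ln G_\theta(\cdot\,;\mu)$.

\begin{proposition}\label{prop:poly}
For each $\lambda$ there is a polynomial $\Phi_\lambda(\tau,u,v,\mathbf{c})$ in $\tau,u,v$ and finitely many of the variables $c_\nu$ with the following properties.
\begin{enumerate}
\item[(i)] For all $N\geq1$, $K\neq0$, $\real\theta\geq0$, and exponentially decaying $\mu$ on $\C^N$, if $\ln G_\theta(x;\mu)=K\sum_\nu c_\nu M_\nu(x)$, then
\[
\E_{a\sim\mu}\Bigg[\prod_j\frac{p_{\lambda_j}(a)}{NK^{\lambda_j}}\Bigg]=\Phi_\lambda\Big(\frac{N\theta}{K},\frac1N,\frac1K,\mathbf{c}\Big).
\]
\item[(ii)] $\Phi_\lambda(\tau,0,0,\mathbf{c})=\prod_j\mom_{\lambda_j}\big(b_1(\mathbf{c}),\tau b_2(\mathbf{c}),\tau^2b_3(\mathbf{c}),\ldots\big)$.
\end{enumerate}
\end{proposition}

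\begin{proof}
Put
\[
F=\sum_\nu c_\nu\,v^{-1}Q_\nu(vy_1,2vy_2,3vy_3,\ldots),\qquad \Phi_\lambda=[1]H_\lambda e^F.
\]
Since $Q_\nu$ has no constant term, the coefficients of $F$ are polynomials in $v$ and $\mathbf{c}$. Only the degree $|\lambda|$ part of $e^F$ affects $\Phi_\lambda$, so $\Phi_\lambda$ is a polynomial in $\tau,u,v$ and the $c_\nu$ with $|\nu|\leq|\lambda|$.

At $v=1/K$ we have $\varphi(kvy_k)=p_k$, so $\varphi(F)=K\sum_\nu c_\nu M_\nu$, and (i) is \eqref{eq:exact}. At $v=0$ only the linear parts of the $Q_\nu$ survive, so $F=\sum_kb_k(\mathbf{c})y_k$ by Lemma~\ref{lem:monomial}. Applying Lemma~\ref{lem:constant} once for each part of $\lambda$ gives (ii).
\end{proof}

\subsection{Proof of Theorems~\ref{thm:lln} and~\ref{thm:main}}\label{subsec:proof}

Apply Proposition~\ref{prop:poly} to $\theta_N$ and $\mu_N$ with $K=N^{1-c}$, so that $(\tau,u,v)=(\tau_N,N^{-1},N^{c-1})$. The difference
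\[
\Phi_\lambda(\tau,u,v,\mathbf{c})-\Phi_\lambda(\tau,0,0,\mathbf{c})
\]
is a fixed polynomial, each of whose monomials is divisible by $u$ or $v$. Since $\tau_N$ is bounded and $|c_\nu^N|\leq N^{o(1)}$, its value has modulus at most $(N^{-1}+N^{c-1})N^{o(1)}$, which tends to zero. Writing $\kappa^N=(\tau_N^{k-1}b_k^N)_{k\geq1}$, we obtain
\begin{equation}\label{eq:asymptotic}
\E_{a\sim\mu_N}\Bigg[\prod_j\frac{p_{\lambda_j}(a)}{N^{1+(1-c)\lambda_j}}\Bigg]=\prod_j\mom_{\lambda_j}(\kappa^N)+o(1)\qquad\text{for every }\lambda.
\end{equation}

If $\kappa^N\to\kappa$ termwise, then \eqref{eq:asymptotic} gives the $c$-LLN with free cumulants $\kappa$. Conversely, if this LLN holds, then \eqref{eq:asymptotic} with $\lambda=(k)$ gives $\mom_k(\kappa^N)\to\mom_k(\kappa)$ for all $k$. Free cumulants are polynomials in the moments, so $\kappa^N\to\kappa$ termwise. This proves Theorem~\ref{thm:main}(a).

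For (b), note that $(\tau_N/\theta)^{k-1}\to1$ when $\theta\neq0$, and that $(\tau_N^{k-1}-\theta^{k-1})b_k^N\to0$ when $b_k^N$ is bounded. Finally, under the hypothesis of Theorem~\ref{thm:lln}, each $c_\nu^N$ is bounded and $\tau_N^{k-1}b_k^N\to\theta^{k-1}b_k(\mathbf{c})$, so that theorem follows from (a). \qed

\section{Eigenvalue Distributions}\label{sec:examples}

We now justify Remark~\ref{rem:statement}. Both examples have $c=0$. We will use that adding $s$ to every coordinate of $a$ multiplies $B_a(x;\theta)$ by $e^{sp_1(x)}$, which follows from the uniqueness of $\Exp_a$.

\begin{example}\label{ex:zero}
For $\theta,t>0$, the Hermite ensemble on $\mathbb{R}^N$ with density proportional to
\[
\prod_{i<j}|a_i-a_j|^{2\theta}\prod_ie^{-a_i^2/(2t)}
\]
has Bessel generating function $\exp(tp_2(x)/2)$. This is \cite[Proposition 4.2]{Cue21} after a dilation. By Lemma~\ref{lem:moments}, $\E[p_2(a)]=tN(1+(N-1)\theta)$.

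For $N\geq2$, let $\mu_N$ be this ensemble with $\theta_N=1/\ln N$ and $t=N\ln N$. Then $\tau_N\to0$, $c_{(2)}^N=\frac12\ln N$, and all other $c_\nu^N$ vanish. Condition \eqref{eq:printed} holds with $\kappa=0$, which would force $m_2=0$. However,
\[
\E\left[\frac{p_2(a)}{N^3}\right]=\frac{\ln N+N-1}{N}\longrightarrow1.
\]
This agrees with \eqref{eq:criterion}, since $\tau_Nb_2^N=1$.

The failure persists if the hypothesis $|c_\nu^N|=N^{o(1)}$ of \cite{Yao21} is read as a lower bound as well. Add the same independent Poisson variable of mean $N$ to every coordinate. This adds $N(e^{p_1}-1)$ to $\ln G$, and hence $1/\prod_j\nu_j!$ to each $c_\nu^N$ with $\ell(\nu)\leq N$. Now \eqref{eq:printed} predicts $m_2=1$, while in fact $m_2=2$.
\end{example}

\begin{example}\label{ex:norm}
As in \cite[Section 3]{CX25}, let $\theta_N=1$ and $a=(Z,\ldots,Z)$, where $Z$ is a centered Gaussian of variance $N$. The $0$-LLN holds with all moments zero, and
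\[
\ln G=\tfrac N2p_1^2=N\big(\tfrac12M_{(2)}+M_{(1,1)}\big).
\]
The Taylor coefficients give $b_2^N=2c_{(2)}^N-c_{(1,1)}^N=0$, as they should. The factor $P(\nu)/|\nu|!$ would replace $c_{(1,1)}^N=1$ by $\frac12$ and predict $m_2=\frac12$.
\end{example}

\section{The \texorpdfstring{$|N\theta_N|\to\infty$}{large N theta} Regime}\label{sec:general}

In this section, $\theta_N$ is any sequence of nonzero complex numbers with $\real\theta_N\geq0$ and $|N\theta_N|\to\infty$, and the $\mu_N$ are exponentially decaying. We take $K_N=N\theta_N$, so that $\tau=1$ and $u,v\to0$.

Suppose that $c_\nu^N$ is defined with $K_N$ in place of $N^{1-c}$, and that $|c_\nu^N|\leq\min(N,|K_N|)^{o(1)}$. The argument of Section~\ref{subsec:proof} then shows, without change, that an LLN at scale $K_N$ with free cumulants $\kappa$ holds if and only if $b_k^N\to\kappa_k$ for all $k$. This is \cite[Theorem 6.13]{Yao21}.

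One can also drop the growth assumption. Write
\[
\ln G_{\theta_N}(x;\mu_N)=\sum_\nu f_\nu^N\prod_j\frac{K_N\,p_{\nu_j}(x)}{\nu_j}.
\]
The coefficient $f_\nu^N$ is uniquely determined once $N\geq|\nu|$. The following criterion is due to Yao \cite[Theorem 1.2(A)]{Yao25} and, for fixed $\theta>0$, independently to Cuenca and Xu \cite[Theorem 3.4]{CX25}.

\begin{theorem}
The sequence $\{\mu_N\}$ satisfies an LLN at scale $N\theta_N$ with free cumulants $\kappa$ if and only if $f_{(k)}^N\to\kappa_k$ for all $k\geq1$ and $f_\nu^N\to0$ whenever $\ell(\nu)\geq2$.
\end{theorem}

\begin{proof}
Put $F_N=\sum_\nu f_\nu^N\prod_jy_{\nu_j}$ and $F_\kappa=\sum_k\kappa_ky_k$. The condition on the coefficients says that $F_N\to F_\kappa$ coefficientwise, or equivalently that $e^{F_N}\to e^{F_\kappa}$ coefficientwise.

Fix $n\geq1$ and $\tau=1$. Let $A(u,v)$ be the map $g\mapsto([1]H_\lambda g)_{|\lambda|=n}$ on the degree $n$ part of $\A_0$. It is a square matrix whose entries are polynomials in $u$ and $v$. By \eqref{eq:exact}, $A(1/N,1/K_N)$ sends the degree $n$ part of $e^{F_N}$ to the vector of normalized joint moments of degree $n$. By Lemma~\ref{lem:constant}, $A(0,0)$ sends the degree $n$ part of $e^{F_\kappa}$ to $\big(\prod_j\mom_{\lambda_j}(\kappa)\big)_{|\lambda|=n}$.

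The last statement holds for every $\kappa$, so the image of $A(0,0)$ contains $\big(\prod_jw_{\lambda_j}\big)_{|\lambda|=n}$ for every $w\in\C^n$. These vectors span, because distinct monomials in $w$ are linearly independent. Thus $A(0,0)$ is invertible. It follows that $A(1/N,1/K_N)$ is invertible for large $N$, and that it and its inverse converge to $A(0,0)$ and $A(0,0)^{-1}$. So, for each $n$, the joint moments of degree $n$ have the required limits if and only if the degree $n$ part of $e^{F_N}$ converges to that of $e^{F_\kappa}$.
\end{proof}

\begin{thebibliography}{BCG22}

\bibitem[BCG22]{BCG22}
F.~Benaych-Georges, C.~Cuenca, and V.~Gorin, \emph{Matrix addition and the Dunkl transform at high temperature}, Comm. Math. Phys. \textbf{394} (2022), 735--795.

\bibitem[Cue21]{Cue21}
C.~Cuenca, \emph{Universal behavior of the corners of orbital beta processes}, Int. Math. Res. Not. IMRN (2021).

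\bibitem[CX25]{CX25}
C.~Cuenca and J.~Xu, \emph{Law of Large Numbers for continuous $N$-particle ensembles at fixed temperature}, arXiv:2512.04394 (2025).

\bibitem[dJ93]{dJ93}
M.~F.~E. de~Jeu, \emph{The Dunkl transform}, Invent. Math. \textbf{113} (1993), 147--162.

\bibitem[Dun89]{Dun89}
C.~F. Dunkl, \emph{Differential-difference operators associated to reflection groups}, Trans. Amer. Math. Soc. \textbf{311} (1989), 167--183.

\bibitem[Haa97]{Haa97}
U.~Haagerup, \emph{On Voiculescu's $R$- and $S$-transforms for free non-commuting random variables}, Free Probability Theory, Fields Inst. Commun., vol.~12, Amer. Math. Soc., 1997, 127--148.

\bibitem[Hua21]{Hua21}
J.~Huang, \emph{Law of large numbers and central limit theorems by Jack generating functions}, Adv. Math. \textbf{380} (2021); arXiv:1807.09928.

\bibitem[Mol15]{Mol15}
A.~Moll, \emph{Random partitions and the quantum Benjamin--Ono hierarchy}, arXiv:1508.03063 (2015).

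\bibitem[NS06]{NS06}
A.~Nica and R.~Speicher, \emph{Lectures on the Combinatorics of Free Probability}, Cambridge University Press, 2006.

\bibitem[Opd93]{Opd93}
E.~M. Opdam, \emph{Dunkl operators, Bessel functions and the discriminant of a finite Coxeter group}, Compositio Math. \textbf{85} (1993), 333--373.

\bibitem[SV15]{SV15}
A.~N. Sergeev and A.~P. Veselov, \emph{Dunkl operators at infinity and Calogero--Moser systems}, Int. Math. Res. Not. IMRN (2015); arXiv:1311.0853.

\bibitem[Voi86]{Voi86}
D.~Voiculescu, \emph{Addition of certain non-commuting random variables}, J. Funct. Anal. \textbf{66} (1986), 323--346.

\bibitem[Xu26]{Xu26}
J.~Xu, \emph{Central Limit Theorem for continuous $N$-particle systems in fixed- and high-temperature: single level}, arXiv:2610.27166 (2026).

\bibitem[Yao21]{Yao21}
A.~Yao, \emph{Limits of probability measures with general coefficients}, arXiv:2109.14052 (2021).

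\bibitem[Yao25]{Yao25}
A.~Yao, \emph{Approximating the coefficients of the Bessel functions}, arXiv:2510.10370 (2025).

\end{thebibliography}

\end{document}
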